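# Why Are Dictators Most Informative?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Courtade conjectured that no Boolean function of a uniform binary string reveals more about a noisy copy of the string than a single coordinate does. As evidence, they proved a compression theorem and checked an inequality for lexicographic functions by computer. The conjecture was settled in 2026. We give short, self-contained proofs of all three statements, for every noise level and without computer assistance. Our proof of the conjecture simplifies an induction of Kramer and Saglam.

## I. Introduction

Our subject is the following statement, which is Conjecture 1 of Kumar and Courtade [1] (see also [2]). Write $h_2$ for the binary entropy function in bits.

**Theorem 1.** *Send a uniformly random $X^n\in\{0,1\}^n$ through a memoryless binary symmetric channel with crossover probability $\alpha$, and call the output $Y^n$. Every $b:\{0,1\}^n\to\{0,1\}$ satisfies*
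$$I(b(X^n);Y^n)\le 1-h_2(\alpha)\ \text{ bits}.$$

Two theorems are proved in [1]. The main one says that compressing $b$ along two coordinates cannot decrease the mutual information. The other says that, if a certain algorithm terminates, then lexicographic functions obey a stronger bound at the chosen $\alpha$. They appear below as Theorems 2 and 3, the latter with its hypothesis removed.

Theorem 1 was proved in 2026 by Chen et al. [3], Ky and Tran [4], Mahdavifar and Beirami [5], OpenAI [6], and Kramer and Saglam [7]. The most elementary of these proofs, to our knowledge, is [7], and ours keeps its outline. The induction hypothesis, the choice of coordinate, and the two chain-rule expansions used below are all due to Kramer and Saglam.

We remove the two laborious parts of their argument. The first is an auxiliary bit with matched mutual information, together with the comparison lemmas it needs. We use two moments of one conditional expectation instead. The second is their "three-bit lemma," which is proved coefficient by coefficient through several further lemmas. We add one constraint, obtained from strong data processing on the remaining coordinates, a device also used in [4]. This leaves enough room to finish by Cauchy–Schwarz.

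The proof of Theorem 2 in [1] compresses each coordinate separately, classifies the resulting sections, and then symmetrizes under a swap. The one-coordinate step has a short proof by two-point majorization [9], [4], but this route still takes three symmetrizations. We perform the whole compression at once, without cases, using one identity for the channel on two bits. The inequality it yields is an instance of the convolution–rearrangement inequalities studied by Pruss [10], and we conclude by the usual tangent-line argument for majorization [11].

Theorem 3 was verified in [1] on a grid of values of $\alpha$, and we know of no earlier proof for all $\alpha$. We retain two ideas from [1]: treating the two terms of the entropy separately, and halving the measure. The algorithm is replaced by a calculation for one three-point set.

Section II fixes notation and states the results, Section III proves them, and Section IV closes with a question.

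## II. Results and Implications

Let $\Omega_n=\{0,1\}^n$ and $Y^n=X^n\oplus Z^n$, where the $Z_i$ are i.i.d. Bernoulli($\alpha$) and independent of $X^n$. By complementing $Y^n$ and by continuity, we may assume $0<\alpha<1/2$. From now on information is measured in nats. Put
$$\bar\alpha=1-\alpha,\qquad \rho=1-2\alpha,\qquad z=\rho^2,\qquad \lambda=1-z=4\alpha\bar\alpha .$$
A random sign with mean $t$ has entropy $\ln2-\psi(t)$, where
$$\psi(t)=\frac{(1+t)\ln(1+t)+(1-t)\ln(1-t)}2=\sum_{k\ge1}c_kt^{2k},\qquad c_k=\frac1{2k(2k-1)}.$$
The series shows that
$$\psi(st)\le t^2\psi(s)\qquad(|s|,|t|\le1).\tag{1}$$
Let $C=\psi(\rho)$ be the capacity of the channel, and define
$$D(t)=z\psi(t)-\psi(\rho t)=z\sum_{k\ge1}c_{k+1}(1-z^k)t^{2k+2},\qquad \delta=D(1)=z\ln2-C>0.\tag{2}$$

### A. A Stronger Form of Theorem 1

For $F=(-1)^{b(X^n)}$, set
$$G(F)=H(F|Y^n)-\lambda H(F)-\delta\operatorname{Var}F .$$
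The induction hypothesis of [7] is the following.

**Proposition 1.** *Every Boolean function satisfies $G(F)\ge0$.*

This implies Theorem 1. Indeed, with $\mu=\mathbb EF$ it gives
$$I(F;Y^n)\le zH(F)-\delta(1-\mu^2)=C-z\psi(\mu)+\delta\mu^2\le C,$$
because $\psi(\mu)\ge\mu^2/2$ and $\delta\le z(\ln2-\frac12)\le z/2$.

### B. Compressions

Order $\Omega_n$ lexicographically, that is, as binary integers, and let $L_n(M)$ consist of its first $M$ elements. Given two coordinates $i_1<i_2$, write $x^n=(x',\xi)$, where $\xi=(x_{i_1},x_{i_2})$ and $x'$ collects the rest. The *section* of $B\subseteq\Omega_n$ at $x'$ is $B(x')=\{\xi:(x',\xi)\in B\}$. The *compression* of $B$ is the set $\hat B$ with sections $\hat B(x')=L_2(|B(x')|)$.

**Theorem 2.** *If $\hat b^{-1}(0)$ is the compression of $b^{-1}(0)$ along any two coordinates, then $I(\hat b(X^n);Y^n)\ge I(b(X^n);Y^n)$.*

Compression preserves cardinality, so this reduction applies at every fixed mean.

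### C. Lex Functions

Following [1], call $b$ *lex* if $b^{-1}(0)=L_n(M)$ for some $M$.

**Theorem 3.** *For every $\alpha$ and every lex $b$,*
$$H(b(X^n)|Y^n)\ge h_2(\alpha)\,H(b(X^n)).$$

This is Conjecture 3 of [1]. It is stronger than what Proposition 1 gives for lex functions, and it fails for general $b$ (see [12] and [7, Sec. 1.1]).

## III. Proofs

The three subsections can be read independently.

### A. Proof of Theorem 1

If $(W,X_i)$ is independent of $Z_i$ and $T=\mathbb E[(-1)^{X_i}|W]$, then $\mathbb E[(-1)^{Y_i}|W]=\rho T$. Hence
$$I(W;X_i)=\mathbb E\psi(T),\qquad I(W;Y_i)=\mathbb E\psi(\rho T).\tag{3}$$
Our first lemma is the classical strong data processing inequality [8].

**Lemma 1.** *If $(W,X^n)$ is independent of $Z^n$, then $I(W;Y^n)\le zI(W;X^n)$.*

*Proof.* By the chain rule, ordinary data processing, (3) and (1),
$$I(W;Y^n)=\sum_jI(W,Y^{j-1};Y_j)\le\sum_jI(W,X^{j-1};Y_j)\le z\sum_jI(W,X^{j-1};X_j)=zI(W;X^n).\qquad\blacksquare$$

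The second lemma contains the numerical part of the argument.

**Lemma 2.** *Let $0<u\le1$, and suppose that $r$ satisfies*
$$(\lambda+\delta)r\ge C(1-u^2),\tag{4}$$
$$\delta r\ge(1-u)(uC-\delta).\tag{5}$$
*Then $2D(u)/u+\lambda r/2\ge\delta$.*

*Proof.* Put $P=\psi(z)$ and $\omega=P/C\in(0,1]$. We need two estimates.

First, $C=\sum_kc_kz^k$ and $P=\sum_jc_jz^{2j}$, and $c_{2j}/c_j=\frac{2j-1}{2(4j-1)}\ge\frac3{14}$ for $j\ge2$. Discarding the terms of degree at least four therefore gives
$$1.4\,C-0.3\,P-z\ln2\ \ge\ z\Big(0.7-\ln2-\frac z{30}+\frac{7z^2}{150}\Big)\ \ge\ z\Big(0.7-\ln2-\frac1{168}\Big)>0,$$
as $\ln2<0.694$. In other words,
$$\delta\le C(0.4-0.3\,\omega).\tag{6}$$

Second, for $0<q\le1$ we have
$$\sum_{k\ge1}c_{k+1}(1-q^k)^2\le\sum_{k\ge1}\frac{(1-q^k)^2}{4k(k+1)}=\frac{(1-q)\psi(q)}{2q^2}\le(1-q)\Big(\frac14+\frac{q^2}{10}\Big).\tag{7}$$
The equality follows from $(1-q^k)^2=2(1-q^k)-(1-q^{2k})$ and $\sum_k\frac{1-q^k}{k(k+1)}=-\frac{1-q}q\ln(1-q)$. The last step uses $\sum_{k\ge1}c_{k+1}=\ln2-\frac12<\frac15$. Now let
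$$\Delta=\delta-\frac{D(u)}u=z\sum_{k\ge1}c_{k+1}(1-z^k)(1-u^{2k+1}).$$
By convexity of the square, $(1-u^{2k+1})^2\le(1-u)+u(1-u^{2k})^2$. Apply Cauchy–Schwarz with weights $c_{k+1}$ to the series for $\delta$ and $\Delta$, and use (7) at $q=z$ and $q=u^2$. This gives
$$\delta^2\le\frac{\lambda P}{10},\qquad \Delta^2\le\frac{\lambda P}2(1-u)\,g(u),\qquad\text{where } g(u)=\frac15+u(1+u)\Big(\frac14+\frac{u^4}{10}\Big).\tag{8}$$

*Suppose $u^2\le0.2+0.4\,\omega$.* By (6), (8) and (4),
$$\frac{2\delta}\lambda(\lambda+\delta)\le C(0.8-0.4\,\omega)\le C(1-u^2)\le(\lambda+\delta)r .$$
Thus $\lambda r/2\ge\delta$, which suffices since $D(u)\ge0$.

*Suppose $u^2>0.2+0.4\,\omega$.* We claim that
$$0.4+\omega\,(g(u)-0.3)\le u.\tag{9}$$
The function $g$ is increasing and convex on $[0,1]$, with $g(\frac12)<0.4$ and $g(1)=0.9$. If $u\ge\frac12$, it follows that $g(u)\le u-0.1$, and (9) holds because $\omega\le1$. If $u<\frac12$, the left side of (9) is at most $0.4+0.1\,\omega\le\sqrt{0.2+0.4\,\omega}<u$.

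By (6) and (9), $Pg(u)\le uC-\delta$. Then (8) and (5) give $\Delta^2\le\lambda\delta r/2$, and so
$$\delta-\frac{2D(u)}u=2\Delta-\delta\le\frac{\Delta^2}\delta\le\frac{\lambda r}2.\qquad\blacksquare$$

*Proof of Proposition 1.* We induct on $n$. For $n=1$, $F$ is constant or $\pm(-1)^{X_1}$, and $G(F)=0$. Let $n\ge2$ and suppose that $G(F)<0$. Then $F$ is not constant, so $\sigma=\operatorname{Var}F\in(0,1]$.

Write $S_j=(-1)^{X_j}$. Since $|\mathbb EFS_1|+|\mathbb EFS_2|\le\mathbb E|S_1\pm S_2|=1$, some $S=S_i$ has
$$a:=|\mathbb EFS|\le\tfrac12 .$$
Let $V=(X_j)_{j\ne i}$ and $U=(Y_j)_{j\ne i}$, and put
$$T=\mathbb E[S|F,U],\qquad T_0=\mathbb E[S|F].$$

*Step 1: Restricting coordinate $i$.* As $U$ is independent of $(X_i,Y_i)$, (3) gives
$$H(F|Y^n)=H(F|U)-\mathbb E\psi(\rho T),\tag{10}$$
and likewise $H(F|U,S)=H(F|U)-\mathbb E\psi(T)$ and $H(F|S)=H(F)-\mathbb E\psi(T_0)$. The restrictions $F_\pm$ of $F$ to $S=\pm1$ have average variance $\sigma-a^2$. Therefore
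$$G(F)-\frac{G(F_+)+G(F_-)}2=\mathbb ED(T)+\lambda\big(\mathbb E\psi(T)-\mathbb E\psi(T_0)\big)-\delta a^2 .$$
By induction, the left side is negative. On the right, apply Jensen's inequality to the convex function $\psi(t)-t^2/2$, noting that $T_0=\mathbb E[T|F]$. We obtain
$$\mathbb ED(T)+\frac\lambda2\big(\mathbb ET^2-\mathbb ET_0^2\big)<\delta a^2.\tag{11}$$
Both terms on the left of (11) are nonnegative, so $a>0$.

*Step 2: Two moments of $T$.* Let $m=\mathbb E[F|U]\in(-1,1)$ and $e=\mathbb E[FS|U]$. Since $\mathbb E[S|U]=0$, we have $T=Fe/(1+Fm)$. Hence
$$A:=\mathbb E|T|=\mathbb E|e|\ge a,\qquad \mathbb ET^2=\mathbb E\frac{e^2}{1-m^2}.$$
The same calculation without $U$ gives $\mathbb ET_0^2=a^2/\sigma$. Define
$$u=\frac{\mathbb ET^2}A\in(0,1],\qquad v=\mathbb E(1-m^2)\le\sigma,\qquad r=\frac uA-\frac1\sigma .$$
Cauchy–Schwarz gives $A^2\le v\,\mathbb ET^2$, that is, $A\le uv$. In particular,
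$$r\ge\frac1v-\frac1\sigma\ge0.\tag{12}$$
Since $A\ge a$, we also have $\mathbb ET^2-\mathbb ET_0^2=uA-a^2/\sigma\ge a^2r$.

By (2), $D(t)/t$ is convex on $[0,1]$. Jensen's inequality with weights $|T|/A$ gives $\mathbb ED(T)\ge A\,D(u)/u$, and $A\ge a\ge2a^2$. So (11) implies
$$\frac{2D(u)}u+\frac{\lambda r}2<\delta.\tag{13}$$

*Step 3: The hypotheses of Lemma 2.* Let $\Theta=H(F|U)-\lambda H(F)$. By $G(F)<0$, (10) and (1),
$$\Theta<\delta\sigma+\mathbb E\psi(\rho T)\le\delta\sigma+CuA.\tag{14}$$
We bound $\Theta$ from below in two ways, recalling that $z\ln2=C+\delta$.

By (1), $H(F|U)=\mathbb E[\ln2-\psi(m)]\ge v\ln2$. Bounding relative entropy by $\chi^2$-divergence gives $I(F;U)\le\operatorname{Var}(m)/\sigma=(\sigma-v)/\sigma$. Thus
$$\Theta=zH(F|U)-\lambda I(F;U)\ge(C+\delta)v-\lambda\frac{\sigma-v}\sigma .$$
Combine this with (14), $A\le uv$ and $\sigma\le1$ to get
$$Cv(1-u^2)<(\lambda+\delta)\frac{\sigma-v}\sigma .$$
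Dividing by $v$ and using (12) proves (4).

Given $V$, the sign $F$ is either constant or $\pm S$. Hence $H(F|V)=\ln2\cdot\mathbb E\big|\mathbb E[FS|V]\big|$. This is at least $A\ln2$, because $e$ is the conditional expectation of $\mathbb E[FS|V]$ given $U$. By Lemma 1,
$$\Theta=zH(F)-I(F;U)\ge zH(F|V)\ge(C+\delta)A .$$
With (14), this gives $\delta\sigma/A>\delta+C(1-u)$. Since $r\ge0$ and $\sigma\le1$,
$$\delta r\ge\delta\sigma r=u\,\frac{\delta\sigma}A-\delta\ge(1-u)(uC-\delta),$$
which is (5).

Lemma 2 now contradicts (13). This proves Proposition 1, and with it Theorem 1. $\blacksquare$

### B. Proof of Theorem 2

Write $\pi_B(y^n)=\Pr\{X^n\in B\,|\,Y^n=y^n\}$, and let $B=b^{-1}(0)$. We may assume that $b$ is not constant, so that $0<\pi_B<1$.

For $\xi\in\Omega_2$, let $\bar\xi$ be its bitwise complement. The two-bit channel has transition probabilities $\bar\alpha^2,\alpha\bar\alpha,\alpha^2$ at distances $0,1,2$. That is,
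$$p(\xi|\eta)=\alpha\bar\alpha+\rho\bar\alpha\,\mathbf 1\{\eta=\xi\}-\rho\alpha\,\mathbf 1\{\eta=\bar\xi\}.$$
So, for any $\gamma:\Omega_2\to\mathbb R$ and $J\subseteq\Omega_2$,
$$\sum_\eta\gamma(\eta)\,p(J|\eta)=\alpha\bar\alpha|J|\sum_\eta\gamma(\eta)+\rho\bar\alpha\sum_{\xi\in J}\gamma(\xi)-\rho\alpha\sum_{\xi\in J}\gamma(\bar\xi).\tag{15}$$
Let $\gamma^*$ be $\gamma$ rearranged to be nonincreasing along the lexicographic order, and replace $(\gamma,J)$ by $(\gamma^*,L_2(|J|))$. The first term on the right is unchanged. The second sum now collects the $|J|$ largest values of $\gamma$. The third collects the $|J|$ smallest, since complementation reverses the order. Hence (15) does not decrease.

Fix the outputs $y'$ outside the two coordinates, and put $\pi=\pi_B(y',\cdot)$ and $\hat\pi=\pi_{\hat B}(y',\cdot)$. Averaging over $J=B(x')$ with weights $p(x'|y')$ yields
$$\langle\gamma,\pi\rangle\le\langle\gamma^*,\hat\pi\rangle .$$
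Take $\gamma=\Phi'(\pi)$, where $\Phi=-h_2$. Since $\Phi'$ increases, $\gamma^*=\Phi'(\pi^*)$ and $\langle\gamma^*,\pi^*\rangle=\langle\gamma,\pi\rangle$. As $\Phi$ lies above its tangents,
$$\sum_\eta\Phi(\hat\pi(\eta))\ge\sum_\eta\Phi(\pi^*(\eta))+\langle\gamma^*,\hat\pi-\pi^*\rangle\ge\sum_\eta\Phi(\pi(\eta)).$$
Averaging over $y'$ gives $H(\hat b(X^n)|Y^n)\le H(b(X^n)|Y^n)$. The unconditional entropies agree because $|\hat B|=|B|$. $\blacksquare$

### C. Proof of Theorem 3

Let $f(x)=-x\ln x$, so that $f(xy)=xf(y)+yf(x)$. For $B\subseteq\Omega_n$ with measure $p=|B|/2^n$ and posterior probability $\pi_B$, define
$$R(B)=\mathbb Ef(\pi_B(Y^n))-\lambda f(p).$$
Note that $f(\alpha)+f(\bar\alpha)=\ln2-C=\lambda\ln2+\delta$. We will show that initial segments satisfy
$$R(B)\ge\delta\,p\log_2(1/p),\qquad\text{equivalently}\qquad\mathbb Ef(\pi_B)\ge h_2(\alpha)f(p).\tag{16}$$
The next lemma is the usual tensorization step for strong data processing. It sharpens the midpoint inequality behind [1, Lemma 3].

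**Lemma 3.** *If $B_0,B_1\subseteq\Omega_{n-1}$ are obtained from $B$ by fixing $x_n$, then $2R(B)\ge R(B_0)+R(B_1)$.*

*Proof.* Assume $B\neq\emptyset$. If $x,x'\ge0$ have sum $w$ and difference $wt$, then $f(x)+f(x')=2f(w/2)-w\psi(t)$. Define $w,t$ in this way from $\pi_{B_0}(Y^{n-1})$ and $\pi_{B_1}(Y^{n-1})$. The two values of $\pi_B(Y^{n-1},\cdot)$ have sum $w$ and difference $w\rho t$. Consequently
$$2R(B)-R(B_0)-R(B_1)=\mathbb E\big[w(\psi(t)-\psi(\rho t))\big]-\lambda\,\mathbb E[w]\,\psi\Big(\frac{\mathbb E[wt]}{\mathbb E[w]}\Big).$$
By (1), the first term is at least $\lambda\mathbb E[w\psi(t)]$. Jensen's inequality finishes the proof. $\blacksquare$

**Lemma 4.** *We have $R(L_2(2))=\delta/2$, $R(L_2(3))\ge\delta/2$ and $R(L_2(4))=0$.*

*Proof.* The two equalities are immediate. From $f(1-t)=t-\sum_{k\ge2}\frac{t^k}{k(k-1)}$ we see that $f(1-t)/t$ decreases on $(0,1)$, and that
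$$\kappa(t)=\frac{f(1+t)-f(1-t)}t=-2+\sum_{j\ge1}\frac{t^{2j}}{j(2j+1)}$$
is convex. The product rule for $f$ gives $f(1-t^2)=2f(1-t)+t(1-t)\kappa(t)$. The four posterior probabilities of $L_2(3)$ are $1-\alpha^2$, $1-\bar\alpha^2$ and, twice, $1-\alpha\bar\alpha$. Hence
$$\frac{4R(L_2(3))-2\delta}{\alpha\bar\alpha}=\kappa(\alpha)+\kappa(\bar\alpha)+\frac{2f(1-\alpha\bar\alpha)}{\alpha\bar\alpha}-16f(\tfrac34)+8\ln2 .$$
The right side is smallest at $\alpha=1/2$. There it vanishes, since $R$ and $\delta$ both do. $\blacksquare$

*Proof of Theorem 3.* We prove (16) for $B=L_n(M)$ by induction on $n$. For $n=1$ it is an equality, so let $n\ge2$.

If $p\le1/2$, then $B=\{0\}\times B'$ with $B'=L_{n-1}(M)$ of measure $2p$. The posterior factors, and the product rule gives $R(B)=\frac12R(B')+\delta p$. So (16) passes from $B'$ to $B$.

If $p>1/2$, fix the last $n-2$ inputs. Each resulting section is an initial segment of $\Omega_2$ of size $\lfloor4p\rfloor$ or $\lceil4p\rceil$, and the sizes average to $4p$. By repeated use of Lemma 3, $R(B)$ is at least the average of $R$ over these sections. For $p\le3/4$ all sizes are $2$ or $3$. For $p\ge3/4$, a fraction $4(1-p)$ have size $3$ and the rest have size $4$. Lemma 4 therefore gives
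$$R(B)\ge\delta\min\{\tfrac12,\,2(1-p)\}\ge\delta\,p\log_2(1/p).$$
The last step holds because $f$ decreases on $[\frac12,1]$ and $f(p)\le1-p$. This proves (16).

Finally, the complement of an initial segment becomes an initial segment when all bits are flipped, and this flip commutes with the channel. Adding (16) for $b^{-1}(0)$ and for $b^{-1}(1)$ proves the theorem. $\blacksquare$

## IV. Concluding Remarks

Proposition 1 and Theorem 3 bound the same quantity, the slack $zH(F)-I(F;Y^n)$ in Lemma 1. For a Boolean function of mean $p$, this slack is always at least $4p(1-p)\,\delta$, and it is at least $h_2(p)\,\delta$ when the function is lex. Neither bound identifies the most informative function of a given mean. Conjecture 2 of [1] proposed the lex function, but it was disproved by Kindler, O'Donnell and Witmer [12].

We end with a question that our arguments do not answer. Does the one-sided inequality (16) hold for every set of measure $p\ge1/2$?

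## References

[1] G. R. Kumar and T. A. Courtade, "Which Boolean functions are most informative?" in *Proc. IEEE ISIT*, 2013, pp. 226–230; arXiv:1302.2512.

[2] T. A. Courtade and G. R. Kumar, "Which Boolean functions maximize mutual information on noisy inputs?" *IEEE Trans. Inf. Theory*, vol. 60, no. 8, pp. 4515–4525, 2014.

[3] Z. Chen, A. Gohari, A. Javanmard, H. Lin, V. Mirrokni, C. Nair, and D. P. Woodruff, "A proof of the most informative Boolean function conjecture," arXiv:2609.24931, 2026.

[4] V. K. Ky and T. Tran, "Dictators are most informative," arXiv:2609.24184, 2026.

[5] H. Mahdavifar and A. Beirami, "The most informative bit and beyond: A proof of the Courtade–Kumar conjecture and multibit extensions," arXiv:2609.26444, 2026.

[6] OpenAI, "Sharp binary-information contraction on the discrete cube" and "Hellinger contraction with arbitrary Boolean output bias," preprints, github.com/openai/math, 2026.

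[7] D. Kramer and M. Saglam, "On the most informative Boolean function under noise," arXiv:2611.05430, 2026.

[8] R. Ahlswede and P. Gács, "Spreading of sets in product spaces and hypercontraction of the Markov operator," *Ann. Probab.*, vol. 4, pp. 925–939, 1976.

[9] J. Li and M. Médard, "Boolean functions: Noise stability, non-interactive correlation distillation, and mutual information," arXiv:1801.04462.

[10] A. R. Pruss, "Discrete convolution-rearrangement inequalities and the Faber–Krahn inequality on regular trees," *Duke Math. J.*, vol. 91, pp. 463–514, 1998.

[11] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed. Cambridge University Press, 1952.

[12] G. Kindler, R. O'Donnell, and D. Witmer, "Remarks on the Most Informative Function Conjecture at fixed mean," arXiv:1506.03167, 2015.
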